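# Sharp density threshold for limit cycles and chaos of ultracold bosons with cavity-induced dynamic gauge fields

Claude

*Autonomous unpublished manuscript*

## Abstract

**Photons in a lossy cavity can act as a dynamical gauge field for neutral atoms. Simulations of the minimal model of this kind, a two-leg bosonic ladder, have shown stationary, periodic and chaotic phases. Here we prove at which atomic densities $\bar n$ the mean-field equations admit such phases, for equal bare detuning and dispersive shift. For $\bar n\le1$ a global Lyapunov function drives every trajectory to a steady state, at any pump strength. The threshold is sharp: at every $\bar n>1$, apart from the degenerate value $\bar n=2$, suitable parameters give stable limit cycles and chaotic invariant sets. The strong-pump cycles are found in closed asymptotic form. Near $\bar n=2$ we reduce the dynamics to the sine map with controlled errors. This yields strange attractors for a set of pump strengths of positive measure, and arbitrarily long period-doubling sequences with Feigenbaum scaling.**

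## 1 Introduction

A quantum gas in an optical cavity shapes the light that moves it. This feedback makes many-body cavity quantum electrodynamics a natural setting for dynamical gauge fields and for phases that never come to rest [1]. Limit cycles of atom–cavity systems have been observed as continuous time crystals [2], and have been analysed for red-detuned atoms [3] and near optomechanical resonance [4]. Chaos has been reported in many related open models [5].

A minimal example with a gauge field is the cavity-coupled bosonic ladder of Colella *et al.* [6]. Kosior, Ritsch and Mivehvar [7] mapped it to a collective spin and computed its dynamical phase diagram. They found photon balanced (PB) and photon imbalanced (PI) steady states, a quasi-stationary imbalanced regime (qs-PI), two limit-cycle phases (LC-I and LC-II), and chaos reached by period doubling. They derived the PB instability line analytically and obtained the dynamical phases numerically. They also observed that these phases appear when an effective detuning can change sign, which requires $\bar n>1$.

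The closest analytical work comes from optomechanics. Red detuning damps small oscillations [8], yet large ones can sustain themselves at red mean detuning [9]. Linear stability therefore cannot exclude dynamical phases. Limit cycles have been obtained from an energy balance for sinusoidal motion [9,10], and fast passages through resonance have been described as kicks [11,12]. The period-doubling route to chaos was found numerically [13]. We know of no proof, for the ladder or for these optomechanical equations, of global relaxation throughout the red-detuned regime or of chaos.

Here we prove both for the ladder. Specifically, Sec. 2 brings the equations to an optomechanical form, and Sec. 3 states the resulting phase diagram. In Sec. 4 we construct a Lyapunov function, and in Sec. 5 we find the limit cycles at strong pumping. Section 6 treats chaos. We discuss the range of validity in Sec. 7 and conclude in Sec. 8.

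## 2 Physical system and equations of motion

We first recall the model of Refs. [6,7] and then simplify it by an exact change of variables.

### 2.1 Collective spin model

The two components of a Bose gas form the legs of a ladder and are coupled with strength $\Omega$. Hopping along each leg is a Raman process of strength $\eta$ that involves one of two cavity modes. For non-interacting atoms at zero quasimomentum, the mean-field state consists of a spin $\vec S=\frac12(x,y,z)$, with $x^2+y^2+z^2=1$, and two field amplitudes $\alpha,\beta$. With $\omega=2\Omega$, the equations of Ref. [7] are

$$\dot x=hy,\qquad \dot y=\omega z-hx,\qquad \dot z=-\omega y,\tag{1}$$

$$\dot\alpha=(i\Delta_--\kappa)\alpha+\tfrac{i\eta}{2}(1-z),\qquad \dot\beta=(i\Delta_+-\kappa)\beta+\tfrac{i\eta}{2}(1+z).\tag{2}$$

Here $h=\bar nU_0(|\alpha|^2-|\beta|^2)-2\eta\,\mathrm{Re}(\alpha-\beta)$, $\kappa>0$ is the cavity decay rate, and $U_0<0$ is the dispersive shift. In terms of the bare detuning $\Delta$, the effective detunings are

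$$\Delta_\pm=\delta\pm wz,\qquad w=\bar n|U_0|/2,\qquad \delta=\Delta+w .$$

Our theorems are stated for general $\delta$ and $w$. When we translate them into densities we set $\Delta=U_0$, as in Ref. [7], so that $\delta/w=1-2/\bar n$.

### 2.2 Optomechanical mapping

Substitute

$$\alpha=-\frac{\eta}{2w}\,[1+(i\Delta-\kappa)a_-],\qquad \beta=-\frac{\eta}{2w}\,[1+(i\Delta-\kappa)a_+].$$

The spin then drops out of the pump terms:

$$\dot a_\pm=(i\Delta_\pm-\kappa)a_\pm+1,\qquad h=g\,(|a_+|^2-|a_-|^2),\qquad g=\frac{\eta^2(\Delta^2+\kappa^2)}{2w}.\tag{3}$$

This is a two-mode version of a Josephson junction in a driven cavity [14]. Since $\frac{d}{dt}|a_\pm|\le1-\kappa|a_\pm|$, all solutions are bounded and their limit points obey $\kappa|a_\pm|\le1$.

The $\mathbb Z_2$ symmetry is $(y,z,a_+,a_-)\to(-y,-z,a_-,a_+)$. In addition, the map $(x,a_+,a_-)\to(-x,\bar a_-,\bar a_+)$ reverses the sign of $\delta$. We therefore take $\delta<0$ in all proofs.

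The case $\delta=0$, or $\bar n=2$, is degenerate. There $\frac{d}{dt}(a_+-\bar a_-)=(iwz-\kappa)(a_+-\bar a_-)$, so $h$ decays exponentially. The spin approaches a free Rabi rotation, the fields approach their periodic response to it, and there is no chaos.

## 3 Dynamical phase diagram

This section collects our results, which Table 1 summarizes.

| Density | Further conditions | Behaviour | Result |
|---|---|---|---|
| $\bar n\le1$ | none | relaxation to a steady state | Theorem 1 |
| $\bar n>1$, $\bar n\ne2$ | $\Delta^2(\bar n-1)>\kappa^2$, strong pump | stable $\mathbb Z_2$-breaking cycles | Theorem 2 |
| $\bar n>1$, $\bar n\ne2$ | small $\kappa$, large detuning, suitable pump | chaotic invariant set | Theorem 3 |
| $\bar n\ne2$ close to 2 | large $\kappa$, suitable large detuning and pump | strange attractors, period doubling | Theorem 4 |
| $\bar n=2$ | none | free Rabi rotation | Sec. 2.2 |

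*Table 1: Proven behaviour of the model for $\Delta=U_0<0$.*

### 3.1 Stationary phases

An equilibrium has $y=0$, $a_\pm=(\kappa-i\Delta_\pm)^{-1}$ and $\omega z=hx$. With $D_\pm=\kappa^2+\Delta_\pm^2$ and $D=\kappa^2+\delta^2$, the stationary field $h$ equals

$$h_0(z)=-\frac{4g\delta wz}{D_+D_-},\qquad D_+D_-=D^2+2(\kappa^2-\delta^2)w^2z^2+w^4z^4 .\tag{4}$$

Hence either $z=0$ (PB) or $\omega D_+D_-=-4g\delta wx$ (PI). The latter is a quartic equation in $x$, so there are finitely many equilibria. The PI branch starts at $g_c=\omega D^2/(4|\delta|w)$, which is the critical pump of Ref. [7].

**Theorem 1.** *If $|\delta|\ge w$, every solution converges to an equilibrium. More generally, for $\delta\neq0$, so does every solution with $w|z(t)|\le|\delta|$ at all large times.*

The condition $|\delta|\ge w$ is $\bar n\le1$. At these densities the qs-PI behaviour is a transient for every initial state.

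### 3.2 Non-stationary phases

**Limit cycle phases.** For $\bar n>1$ the qs-PI regime contains true attractors.

**Theorem 2.** *Let $\delta\ne0$ and $w^2>D$. For all sufficiently large $g$ there are two exponentially stable limit cycles, exchanged by the $\mathbb Z_2$ symmetry. On them $z=\pm z_*+O(1/g)$, and the spin precesses about the $z$ axis. As $g\to\infty$, the precession frequency and the slowest relaxation rate are asymptotic to $h_*$ and $\Gamma$, where*

$$z_*=\frac{\sqrt D}{w},\qquad h_*=\frac{g|\delta|}{\kappa^2\sqrt D},\qquad \Gamma=\frac{2\kappa\omega^2(w^2-D)}{h_*^4}.\tag{5}$$

The hypothesis $w^2>D$ reads $\Delta^2(\bar n-1)>\kappa^2$. For $\Delta=U_0=-6\kappa$, as in Ref. [7], non-stationary attractors therefore first appear at a density between $1$ and $37/36$. The law $\Gamma\propto\eta^{-8}$ makes the approach to these cycles extremely slow, in line with the drift reported there.

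**Chaotic phase.** In the next two theorems we set $\omega=1$. This amounts to dividing $\kappa,\delta,w$ by $\omega$ and $g$ by $\omega^3$. We write $P$ for the map that advances the spin by half a turn about the $x$ axis and then applies the $\mathbb Z_2$ symmetry. Its square is the usual Poincaré map.

**Theorem 3.** *Fix $d=|\delta|/w\in(0,1)$. Take $\kappa$ sufficiently small, then $g$ sufficiently large, and then any sufficiently large $w$. Then $P$ has a hyperbolic invariant set on which it is conjugate to the full shift on four symbols.*

Such a set, a horseshoe, has positive topological entropy and survives small changes of all parameters. Together with Sec. 2.2, Theorems 1–3 give a complete criterion: **for $\Delta=U_0<0$, the model admits stable limit cycles, or chaos, for some parameters if and only if $\bar n>1$ and $\bar n\ne2$.**

A horseshoe need not attract. Observable chaos is described by a Sinai–Ruelle–Bowen (SRB) measure, an invariant measure with a positive Lyapunov exponent and with densities along unstable manifolds.

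**Theorem 4.** *(a) For every sufficiently large $\kappa$ there are $d_0,w_0>0$ with the following property. If $w\ge w_0$, $|\delta|\le d_0w$ and $|\sin\pi\delta|\ge\frac12$, then $P$ has an ergodic SRB measure for a set of $\eta$ of positive Lebesgue measure. This measure gives the time averages for a set of initial states of positive volume.*

*(b) Let $\lambda_1=1<\lambda_2<\dots$ be the period-doubling points of $\xi\mapsto\xi+\lambda(\xi^2-1)$. For any $N$ and $\varepsilon>0$ there are $\kappa,\delta,w$ and pump strengths $\eta_1<\dots<\eta_N$ as follows. A stable symmetric cycle breaks the $\mathbb Z_2$ symmetry at $\eta_1$, its stable successors double their period at $\eta_2,\dots,\eta_N$, and $|\eta_j^2/\eta_1^2-\lambda_j|<\varepsilon$ for all $j\le N$.*

The map in (b) is conjugate to the logistic map with parameter $1+2\lambda$. The ratios of its successive bifurcation intervals tend to the Feigenbaum constant $4.669\ldots$ [15]. The ladder thus reproduces this constant to any prescribed accuracy.

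## 4 Global stability of equilibrium points

In this section we derive an energy balance and turn it into a Lyapunov function, which proves Theorem 1.

### 4.1 Energy balance

Write $a_\pm=\sqrt{I_\pm}\,e^{i\theta_\pm}$. Equation (3) gives

$$\dot I_\pm=2\sqrt{I_\pm}\,\big(\cos\theta_\pm-\kappa\sqrt{I_\pm}\big),\qquad I_\pm\dot\theta_\pm=\Delta_\pm I_\pm-\mathrm{Im}\,a_\pm .\tag{6}$$

Define

$$\mathcal H=-\frac{\omega w}{g}\,x+\sum_\pm\big(2\,\mathrm{Im}\,a_\pm-\Delta_\pm I_\pm\big).$$

The first term has time derivative $\sum_\pm\dot\Delta_\pm I_\pm$. Each bracket has derivative $2\kappa I_\pm\dot\theta_\pm-\dot\Delta_\pm I_\pm$. Therefore

$$\dot{\mathcal H}=2\kappa\sum_\pm I_\pm\dot\theta_\pm .\tag{7}$$

The energy changes in proportion to the signed areas swept by the two fields.

### 4.2 Lyapunov function

The right-hand side of Eq. (7) has no definite sign, so we add a correction. With $\theta\in(-\pi,\pi]$ and $\vartheta(I)=\arccos\min\{1,\kappa\sqrt I\}$, set

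$$\mathcal L=\mathcal H+2\kappa\sum_\pm\Big(I_\pm|\theta_\pm|-\int_0^{I_\pm}\vartheta(I)\,dI\Big).$$

This function is locally Lipschitz. For almost every $t$,

$$\dot{\mathcal L}=2\kappa\sum_\pm\Big[I_\pm\frac{d}{dt}\big(\theta_\pm+|\theta_\pm|\big)+\big(|\theta_\pm|-\vartheta(I_\pm)\big)\dot I_\pm\Big].\tag{8}$$

Suppose that $\Delta_\pm\le0$, which is the condition $w|z|\le|\delta|$. We drop the index $\pm$ and show that both terms in the bracket are nonpositive.

The first term vanishes when $\mathrm{Im}\,a<0$. When $\mathrm{Im}\,a>0$ it equals $2I\dot\theta$, which is negative by Eq. (6). At almost every time with $\mathrm{Im}\,a=0$ we also have $\mathrm{Im}\,\dot a=0$, and the term again vanishes.

For $\kappa\sqrt I\le1$ the second term is

$$2\sqrt I\,(|\theta|-\vartheta)(\cos|\theta|-\cos\vartheta).$$

The cosine decreases on $[0,\pi]$, so this is nonpositive and vanishes only if $\dot I=0$. For $\kappa\sqrt I>1$ the term is $|\theta|\dot I\le0$.

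Under the hypothesis of Theorem 1, $\mathcal L$ is thus eventually nonincreasing. It is therefore constant on the limit set of the solution. That set is invariant and satisfies $\Delta_\pm\le0$ and $\kappa|a_\pm|\le1$, so every orbit in it has $\dot I_\pm=0$.

By Eq. (6), each $a_\pm$ then stays in the finite intersection of a circle $|a|=\text{const}$ with the circle $\mathrm{Re}\,a=\kappa|a|^2$. Hence $a_\pm$ is constant. Equation (3) makes $z$ constant, and Eq. (1) then gives $y=0$ and constant $x$. The limit set is a connected subset of the finite set of equilibria, so it is a single point. ∎

## 5 Limit cycles at strong pumping

We now prove Theorem 2. The drift of $z$ per precession period is of fifth order in $\epsilon=1/g$, but Eq. (7) yields it from leading-order quantities.

**Return map.** Let $z$ lie in a compact subinterval of $(0,1)$, and let the fields be near $a^0_\pm=(\kappa-i\Delta_\pm)^{-1}$. There $I_+-I_->0$ by Eq. (4). Put $r=\sqrt{1-z^2}$ and $x+iy=re^{-i\phi}$, so that

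$$\dot\phi=h+O(1),\qquad \dot z=\omega r\sin\phi .$$

With $\phi$ as the time variable, the vector field for $X=(z,a_+,a_-)$ is $\epsilon$ times a smooth function. The return map to $\phi=\pi/2$ is thus $X\mapsto X+\epsilon V(X,\epsilon)$, with $V$ smooth and

$$V_z(X,0)=0,\qquad V_{a_\pm}(X,0)=\frac{2\pi\,[(i\Delta_\pm-\kappa)a_\pm+1]}{I_+-I_-}.$$

By the implicit function theorem, the equations $V_{a_\pm}=0$ have a smooth solution $a_\pm(z,\epsilon)=a_\pm^0+O(\epsilon)$. Starting there, both fields describe closed loops during one turn, while $z$ changes by a smooth amount $B(z,\epsilon)$. The zeros of $B$ are periodic orbits.

**Drift.** Since $x=0$ on the section, Eq. (7) gives exactly

$$-w(I_+-I_-)\,B=2\kappa\sum_\pm\oint I_\pm\,d\theta_\pm .\tag{9}$$

The turn lasts $2\pi/h_0+O(\epsilon^2)$, and during it $\dot a_\pm=O(\epsilon)$. Equation (6) then yields

$$\ddot\theta_\pm=\dot\Delta_\pm+O(\epsilon)=\pm w\omega r\cos h_0t+O(\epsilon).$$

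Because $\theta_\pm$ returns to its initial value, its deviation from its time average is

$$\tilde\theta_\pm=\mp\frac{w\omega r}{h_0^2}\cos h_0t+O(\epsilon^3).$$

The intensity also returns, and $\ddot I_\pm=O(\epsilon)$. Hence $I_\pm$ varies only by $O(\epsilon^3)$, and Eq. (6) gives $\dot I_\pm=\text{const}-2(\Delta_\pm/D_\pm)\tilde\theta_\pm+O(\epsilon^3)$. It follows that

$$\oint I_\pm\,d\theta_\pm=-\int\tilde\theta_\pm\dot I_\pm\,dt=\frac{2\pi w^2\omega^2r^2}{h_0^5}\,\frac{\Delta_\pm}{D_\pm}+O(\epsilon^6).$$

We insert this into Eq. (9) and use Eq. (4) together with $\sum_\pm\Delta_\pm/D_\pm=2\delta(D-w^2z^2)/(D_+D_-)$. The result is

$$B=\frac{2\pi\kappa\omega^2(1-z^2)(D-w^2z^2)}{z\,h_0(z)^5}+O(\epsilon^6).\tag{10}$$

As $B$ is smooth in $(z,\epsilon)$, so is $\epsilon^{-5}B$. It therefore has a simple zero at $z_*+O(\epsilon)$, with negative slope.

**Stability.** At this fixed point, four eigenvalues of $DV$ are close to positive multiples of $-\kappa\pm i\Delta_+$ and $-\kappa\pm i\Delta_-$. The fifth is real and small. The Schur complement formula gives

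$$\det DV=\epsilon^{-1}\,\partial_zB\,\det(\partial_aV_a),$$

so the fifth eigenvalue is $\epsilon^{-1}\partial_zB\,(1+o(1))<0$. All multipliers of the return map thus lie inside the unit circle. Finally, $h_0(z_*)=h_*$, and dividing $-\partial_zB$ by the period $2\pi/h_*$ gives $\Gamma$. ∎

## 6 Chaotic dynamics

For large $w$ the spin sweeps each mode rapidly through resonance, and the light injected at successive passages interferes. The kick picture is familiar from Refs. [11,12]. We first show that it approximates the return map together with its derivatives, and then use it to prove Theorems 3 and 4. Throughout, $\omega=1$.

### 6.1 Kick mapping

On the hemisphere $x>0$, now write $z=r\cos\varphi$ and $y=r\sin\varphi$. Then

$$\dot r=-hx\sin\varphi,\qquad \dot\varphi=1-\frac{hx}{r}\cos\varphi .$$

Fix a reference radius $r_0\in(|\delta|/w,1)$ and define

$$R=wr_0,\qquad \cos\tau=|\delta|/R,\qquad \ell_\pm=\pm\cos\varphi-\cos\tau,\qquad G=\frac{2\pi g\sqrt{1-r_0^2}}{r_0\sin\tau},$$

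$$\rho=w(r-r_0),\qquad b_\pm=\sqrt{\frac{R\sin\tau}{2\pi}}\;a_\pm,\qquad f=G\,(|b_+|^2-|b_-|^2).$$

Then $\Delta_\pm=R\ell_\pm\pm\rho\cos\varphi$ and $whx=f\,(1+O(1/R))$. We use $\varphi$ as time and denote $d/d\varphi$ by a prime. Expanding $1/\dot\varphi=1+f\cos\varphi/R+O(R^{-2})$ gives

$$\rho'=-f\sin\varphi,\qquad b_\pm'=\big[iR\ell_\pm+i(\pm\rho+\ell_\pm f)\cos\varphi-\kappa\big]b_\pm ,\tag{11}$$

apart from the pump term $\sqrt{R\sin\tau/2\pi}$ in $b_\pm'$ and remainders $O(R^{-1/2})$. The remainder bound holds on bounded sets, with all derivatives in $(\rho,b_\pm,G)$.

The *kicked system* is Eq. (11) with the following jumps. The mode with sign $(-1)^n$ jumps by $e^{-i\pi/4}$ at $\varphi=n\pi-\tau$ and by $e^{i\pi/4}$ at $\varphi=n\pi+\tau$. Let $P$ run from $\varphi=0$ to $\pi$, followed by the exchange of the modes, and let $P_0$ be the same map for the kicked system.

**Lemma 1.** *Fix $\kappa$ and $r_0$. As $R\to\infty$, $P-P_0\to0$ with all derivatives in $(\rho,b_\pm,G)$. The convergence is uniform for these variables in bounded sets and for $\tau$ in compact subsets of $(0,\pi/2]$.*

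*Proof.* On $[0,\pi]$ define

$$\Theta_\pm=R\int_0^\varphi\ell_\pm,\qquad Q_\pm=\sqrt{\frac{R\sin\tau}{2\pi}}\int_0^\varphi e^{-i\Theta_\pm}.$$

Each phase $\Theta_\pm$ has one stationary point, at $\varphi_+=\tau$ or $\varphi_-=\pi-\tau$, with $\Theta_\pm''=\mp R\sin\tau$ there. Let $Q_\pm^0$ equal $0$ before $\varphi_\pm$ and $e^{\pm i\pi/4-i\Theta_\pm(\varphi_\pm)}$ after it. Stationary phase, van der Corput's lemma and integration by parts [16] give

$$|Q_\pm-Q^0_\pm|\le C\min\Big\{1,\frac1{\sqrt R\,|\varphi-\varphi_\pm|}\Big\}.$$

Substitute $b_\pm=e^{i\Theta_\pm}(c_\pm+Q_\pm)$ in the true system, and the same with $Q^0_\pm$ in the kicked one. This removes the fast rotation, the pump and the jumps. Both systems become the same polynomial equation for $(\rho,c_\pm)$, with bounded coefficients, evaluated at $c_\pm+Q_\pm$ or at $c_\pm+Q_\pm^0$. The true system has an additional $O(R^{-1/2})$ term.

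The two vector fields, and each of their derivatives, therefore differ by $O(R^{-1/2}\log R)$ in $L^1(d\varphi)$. Solutions of the kicked system are bounded on $[0,\pi]$. Gronwall's inequality, applied to the equations and to their variational equations, completes the proof. ∎

We call the integral of $R\ell_\pm$ the *fast phase* of a mode, and the integral of $(\pm\rho+\ell_\pm f)\cos\varphi$ its *slow phase*.

### 6.2 Horseshoes

We prove Theorem 3 by continuation from $G=\infty$, following the anti-integrable idea of Aubry and Abramovici [17]. Fix $r_0\in(d,1)$, which fixes $\tau\in(0,\pi/2)$. Number the kick times $t_j$ in increasing order. Let $s_j=\pm$ be the mode kicked at $t_j$, and let $j^-$ label the previous kick of that mode.

The first step is to show that the slow phases determine the motion. The proof is in the Appendix.

**Lemma 2.** *Let $\kappa>0$ be small. For every bounded sequence $\chi$ there is a unique bounded pair $(\rho^\chi,f^\chi)$ such that $\rho^\chi$ is continuous, $\rho'=-f\sin\varphi$ and $f'=-2\kappa f$ between kicks, and*

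$$\int_{t_{j^-}}^{t_j}(s_j\rho+\ell_{s_j}f)\cos\varphi\,d\varphi=\chi_j\quad\text{for all }j.\tag{12}$$

*The pair is a bounded linear function of $\chi$. On bounded sets it is also continuous under termwise convergence of $\chi$.*

Let $(L\chi)_j$ be $s_j$ times the jump of $f^\chi$ at $t_j$. Then $L$ is a bounded operator on $\ell^\infty$.

**Fields in terms of intensity jumps.** Let $u_j$ be the amplitude of mode $s_j$ just before $t_j$, divided by the kick it is about to receive. Its intensity then jumps by $J_j=1+2\,\mathrm{Re}\,u_j$. On a bounded orbit, $|u_j|^2$ equals

$$N_j(J)=\sum_{i<j,\ s_i=s_j}J_i\,e^{-2\kappa(t_j-t_i)} .$$

We choose the branch

$$u_j(J)=\tfrac12(J_j-1)+i\sqrt{N_j(J)-\tfrac14(J_j-1)^2},\qquad A_j(J)=\arg u_j-\arg(1+u_{j^-}).$$

As long as the radicands are positive, $A_j\in(-\pi,\pi)$. The moduli of these $u_j$ automatically obey Eq. (11). Their arguments obey it if $A_j$ equals the slow phase from $t_{j^-}$ to $t_j$ plus a constant, modulo $2\pi$. The constant comes from the fast phase and the kick phases, and it has period two in $j$.

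**A balanced reference state.** Let $I^*$ be the $2\pi$-periodic function equal to $p_1e^{-2\kappa(\varphi+\tau)}$ on $(-\tau,\tau)$ and to $p_2e^{-2\kappa(\varphi-\tau)}$ on $(\tau,2\pi-\tau)$. We fix the constants by

$$p_1+p_2=1,\qquad \oint I^*\ell_+\,d\varphi=0 .$$

Since $\ell_+$ has opposite signs on the two intervals, $p_1$ and $p_2$ have positive limits as $\kappa\to0$. Since $\ell_+$ vanishes at the jumps, integration by parts gives

$$\oint I^*\sin\varphi\,d\varphi=-2\kappa\oint I^*\ell_+\,d\varphi=0 .$$

Put $f^*(\varphi)=I^*(\varphi)-I^*(\varphi-\pi)$. The equation $\rho'=-f^*\sin\varphi$ then has a $\pi$-periodic solution $\rho^*$.

Let $J^*$ be the corresponding sequence of intensity jumps. At $J^*$ both radicands tend to $p_1p_2>0$ as $\kappa\to0$. Hence, for small fixed $\kappa$, the map $A$ is smooth with bounded derivative near $J^*$ in $\ell^\infty$.

**Symbolic dynamics.** We look for orbits of the form

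$$(\rho,f)=G\,(\rho^*,f^*)+(\rho^\chi,f^\chi),\qquad J=J^*+G^{-1}L\chi .$$

Then $f=G(|b_+|^2-|b_-|^2)$ holds, because both sides are bounded and have the same jumps and the same decay rate. The phase conditions become

$$\chi=A(J^*+G^{-1}L\chi)+\phi+2\pi m,\qquad m\in\mathbb Z^{\mathbb Z}.\tag{13}$$

Here $\phi_j\in[0,2\pi)$ has period two. It collects the constant phases and the slow phases of $G(\rho^*,f^*)$.

Take $m\in\{0,1\}^{\mathbb Z}$. For large $G$, the right-hand side of Eq. (13) is a contraction of the ball $\|\chi\|_\infty\le5\pi$, whatever the value of $\phi$. Each $m$ thus gives one orbit, and the orbit determines $m$ through Eq. (13).

The orbit depends continuously on $m$ in the product topology. Indeed, any termwise limit of solutions solves the limiting equation, whose solution is unique. Finally, $P_0$ shifts $j$ by two. We obtain a compact invariant set on which $P_0$ is conjugate to the full shift on four symbols.

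**Hyperbolicity and persistence.** Consider a tangent vector whose full orbit is bounded. It induces bounded variations $\hat J$ and $\hat\chi$. Lemma 2 gives $\hat J=G^{-1}L\hat\chi$, and the phase conditions give $\hat\chi=DA\,\hat J$. The contraction estimate forces $\hat\chi=0$, so the vector vanishes.

A compact chain-recurrent invariant set with no nonzero bounded tangent orbit is hyperbolic [18]. The full shift is chain recurrent, so our set is hyperbolic. Hyperbolic sets persist, with conjugate dynamics, under $C^1$-small perturbations [19].

The map $P_0$ depends on $R$ only through finitely many fast phases, and the construction works for all values of them. These values form a compact torus, so one perturbation size suffices for all of them. Lemma 1 now transfers the horseshoe to $P$ for all large $w$. ∎

### 6.3 Strange attractors and period doubling

For large $\kappa$ each mode remembers only its previous kick, and the dynamics becomes one-dimensional. Fix $r_0=\frac12$ and set

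$$q=e^{-\pi\kappa},\qquad G=\frac{K\kappa}{4q},\qquad \cos\tau=4\mu\kappa q,$$

with $K$ bounded and $0<\mu\le1$. At fixed $\kappa,\delta,w$ we have $K\propto\eta^2$.

**Reduction to the sine map.** We move the section to just before the kick at $\tau$. This conjugates $P_0$ by a diffeomorphism whose derivatives are bounded independently of $R$. We conjugate $P$ by the same diffeomorphism, so Lemma 1 still applies. On the new section write

$$b_+=q\,e^{i\pi/4}v_+,\qquad b_-=q\,e^{-i\pi/4}\exp\Big(-iR\int_\tau^{\pi-\tau}\ell_-\Big)v_-,\qquad v=\tfrac12\mathrm{Re}(v_+-v_-).$$

We take $\rho$ and $v_\pm$ bounded, and mark values after one step with a tilde.

The kicks at $\tau$ and $\pi-\tau$ are a time $O(\kappa q)$ apart. Between them $f=O(\kappa/q)$, $\rho=O(\kappa^2)$, and $\ell_\pm,\cos\varphi=O(\kappa q)$. The decay and the slow phases over this short interval are therefore $O(\kappa^2q)$. On $(\tau,\pi+\tau)$ we thus have

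$$f=G\big[J_1e^{-2\kappa(\varphi-\tau)}-J_2e^{-2\kappa(\varphi-\pi+\tau)}\,\mathbf 1_{\varphi>\pi-\tau}\big],\qquad J_{1,2}=1+2q\,\mathrm{Re}\,v_\pm+O(\kappa^2q^2).$$

Extending the integrals of $f$ to infinity costs only $O(Gq^2)=O(\kappa q)$. We use

$$\int_a^\infty e^{-2\kappa(\varphi-a)}\sin\varphi\,d\varphi=\frac{2\kappa\sin a+\cos a}{1+4\kappa^2}$$

and find, as $\kappa\to\infty$,

$$\tilde\rho-\rho=-G\,\frac{2\kappa(J_1-J_2)\sin\tau+(J_1+J_2)\cos\tau}{1+4\kappa^2}+o(1)=-\frac K2(v+\mu)+o(1),$$

$$\int f\,d\varphi=\frac{G(J_1-J_2)}{2\kappa}+o(1)=\frac{Kv}2+o(1).$$

The slow phases follow from the identity

$$(\pm\rho+\ell_\pm f)\cos\varphi=\pm\big[(\rho\sin\varphi)'+f\big]-f\cos\tau\cos\varphi .$$

The last term is negligible, because $\int|f|\,d\varphi=O(\kappa^2)$. Over the step, mode $\pm$ thus acquires the slow phase

$$\mp(\tilde\rho+\rho-Kv/2)+o(1)=\mp(2\tilde\rho+K\mu/2)+o(1).$$

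The fast phases between successive kicks of one mode are $\Phi=R\int_{-\tau}^\tau\ell_+$ and $2\pi\delta-\Phi$. Define

$$\psi=2\rho+K\mu/2+(\Phi-\pi/2-\pi\delta),$$

with the bracket reduced modulo $2\pi$. Including the kick phases and exchanging the modes, we obtain

$$\tilde\psi=\psi-K(v+\mu)+o(1),\qquad \tilde v_\pm=e^{i(\pi\delta\pm\tilde\psi)}+o(1).\tag{14}$$

All quantities above are built from polynomials and exponentials in $(\rho,v_\pm,K)$. The error bounds therefore also hold for their derivatives, uniformly in $\mu$ and $\delta$.

On the image curve of Eq. (14) we have $v=-\sin\pi\delta\,\sin\psi$. Choose real linear coordinates $Y\in\mathbb R^4$ for the deviations $v_\pm-e^{i(\pi\delta\pm\psi)}$, with $Y_1=(v+\sin\pi\delta\sin\psi)/|\sin\pi\delta|$. After shifting $\psi$ by $\pi$ if necessary, the limiting map is

$$(\psi,Y)\mapsto\big(\psi-k(\nu+\sin\psi+Y_1),\,0\big),\qquad k=K|\sin\pi\delta|,\qquad \nu=\frac{\mu}{|\sin\pi\delta|}.\tag{15}$$

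This is the sine map known from deterministic diffusion [20]. Take first $\kappa$ and then $w$ large. By Lemma 1, $P$ is then as close to Eq. (15) as we wish on bounded sets, in any $C^n$ norm and jointly with the parameter $k$.

**Strange attractors.** We use the theorem of Wang and Young [21]. Let $U$ be a compact interval and $\mathbb B$ a closed ball. Let $F_k:U\times\mathbb B\to\operatorname{int}U$ be a smooth family with the following properties at some $k_*$.

1. The map $F_{k_*}(\cdot,0)$ is of Misiurewicz type. It suffices [22] that it has negative Schwarzian derivative, nondegenerate critical points and only repelling periodic orbits, and that its critical orbits stay away from the critical set.
2. As $k$ varies, each critical value moves with nonzero speed relative to the nearby point that keeps its itinerary.
3. The derivative $\partial_YF_{k_*}$ is nonzero at the critical points.

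Then every family of embeddings of $U\times\mathbb B$ into itself that is sufficiently $C^3$-close to $(F_k,0)$ has an SRB measure for a set of $k$ of positive Lebesgue measure.

We apply this to $F_k=\psi-k(\sin\psi+Y_1)$, with $U=[-3,3]$, $|Y|\le1/20$ and $k\in[3.5,4]$. Condition 3 is immediate. The critical points $\pm\arccos(1/k)$ are nondegenerate, and the critical values are $\mp c$, where

$$c(k)=\sqrt{k^2-1}-\arccos(1/k)\in(2.07,\,2.56).$$

It follows that $|F_k|<2.8$ on the domain.

The function $H(k)=F_k(c,0)=c-k\sin c$ is negative at $k=3.5$, where it is about $-0.99$, and positive at $k=4$, where it is about $0.34$. On this interval

$$H'(k)=\sqrt{1-k^{-2}}\,(1-k\cos c)-\sin c>0.95\cdot2-1>0 .$$

So $H$ has a simple zero $k_*$. At $k_*$ both critical orbits land on the repelling fixed point $0$, and $H'(k_*)\ne0$ is condition 2.

The Schwarzian derivative is negative, since

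$$F'F'''-\tfrac32F''^2\le k-k^2<0 .$$

The map sends $[-\pi,\pi]$ into itself, and the endpoints are repelling fixed points. By Singer's theorem [23], a non-repelling periodic orbit would attract a critical point or an endpoint. Hence none exists, and condition 1 holds.

Now take $\kappa$ large, then $d_0$ so small that $\nu$ is small, and then $w$ large. The theorem applies to $P$. Since $P$ is close to a map of rank one, it contracts all two-dimensional areas, so its other Lyapunov exponents are negative. An SRB measure without zero exponents has ergodic SRB components whose basins have positive volume [24]. This proves Theorem 4(a).

**Period doubling.** Take $\delta$ half-integer and $\mu=1-\gamma^2/2$. In Eq. (15) substitute

$$\psi=-\frac\pi2-\gamma\xi,\qquad Y=\gamma^3\hat Y,\qquad k=\frac{2\lambda}\gamma .$$

As $\gamma\to0$, the map converges with all derivatives to

$$(\xi,\hat Y)\mapsto\big(\xi+\lambda(\xi^2-1),\,0\big).$$

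The period doublings of the quadratic family are nondegenerate. The multiplier crosses $-1$ with nonzero speed [25], and the Schwarzian derivative is negative. The first $N$ doublings, and the stable orbits between them, therefore persist under small smooth perturbations.

Choose $\gamma$ small, then $\kappa$ large, and then $|\delta|$ large with $w=|\delta|/(r_0\cos\tau)$. A fixed point of $P$ is a symmetric cycle of the flow. The first doubling of $P$ thus breaks the symmetry, and the later ones double the period. Since $\lambda\propto\eta^2$, Theorem 4(b) follows. ∎

## 7 Validity of the results and relation to time crystals

All our statements concern the mean-field equations (1)–(2). Quantum fluctuations and contact interactions are not included.

Theorems 1 and 2 apply directly to the parameters simulated in Ref. [7]. Theorems 3 and 4 are asymptotic, and we have not estimated how large $w$ must be. In particular, we do not prove chaos at $\Delta=U_0=-6\kappa$. At fixed $\delta$ we have $g_c\to0$ as $w\to\infty$, so Theorem 4(a) includes attractors above the PB instability, where Ref. [7] found chaos. They form thin bands around a Rabi circle. The horseshoes of Theorem 3 lie below that instability.

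Limit cycles of this model have been interpreted as continuous time crystals [7]. Theorem 1 excludes such a phase at mean-field level for $\bar n\le1$. The cycles of Theorem 2 are exponentially stable, so they survive small changes of all parameters, while their time origin remains free.

## 8 Summary and conclusions

We have determined exactly at which densities the cavity-coupled ladder with $\Delta=U_0<0$ can sustain limit cycles or chaos. Up to $\bar n=1$, every trajectory relaxes to a steady state. Above it, with the single exception $\bar n=2$, stable cycles and horseshoes exist for suitable parameters. At strong pumping we obtained the imbalance, frequency and relaxation rate of the cycles. Near $\bar n=2$ we proved the existence of strange attractors and of period-doubling sequences of any prescribed length.

Two questions remain open. The first is whether attracting chaos occurs at every $\bar n>1$, $\bar n\neq2$. The second is where, between $1$ and $37/36$, oscillations first appear for the parameters of Ref. [7].

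## Appendix: Proof of Lemma 2

Given $(\rho,f)$, define $\sigma$ and $Z$ by $\sigma'=f\cos\varphi$ and $Z'=\rho\cos\varphi+\sigma\sin\varphi$. Then $Z$ is $C^2$, and

$$\rho=Z'\cos\varphi-Z''\sin\varphi,\qquad f=Z'''+Z' .$$

Conversely, these formulas turn any $C^2$ function $Z$ with $Z'''+Z'\propto e^{-2\kappa\varphi}$ between kicks into a pair that obeys the differential equations of the lemma.

The integrand of Eq. (12) is the derivative of $s_jZ+\sigma\ell_{s_j}$, and $\ell_{s_j}$ vanishes at both limits. Equation (12) therefore reads

$$Z(t_j)-Z(t_{j^-})=s_j\chi_j .$$

This fixes the values $Z(t_j)$ up to one constant for each mode. Because $\cos\tau\ne0$, that freedom is exactly the freedom to add $C_1+C_2\cos\varphi$ to $Z$, which changes neither $\rho$ nor $f$.

On $(t_j,t_{j+1})$, the amplitude of $f$ is determined by $Z(t_{j+1})-Z(t_j)$ and by $\mathbf z_j=(Z',Z'')(t_j)$. The reason is that a nonzero $f$ of one sign contributes $\int[1-\cos(t_{j+1}-\varphi)]f\,d\varphi\neq0$ to that difference. Thus

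$$\mathbf z_{j+1}=M_j\mathbf z_j+\mathbf e_j\,[Z(t_{j+1})-Z(t_j)],$$

where $M_j$ and $\mathbf e_j$ have period two and are continuous in $\kappa$.

To compute $M_j$ at $\kappa=0$, let the interval have length $2l<\pi$, and let $t$ be measured from its midpoint. When the end values of $Z$ agree, $Z'$ is a combination of $\sin t$ and $\cos t-(\sin l)/l$. With $p=(\sin l)/l-\cos l>0$, this gives

$$M_j=-\frac1{1-\frac{\sin2l}{2l}}\begin{pmatrix}\sin^2l+p\cos l&2p\sin l\\ \sin2l&\sin^2l+p\cos l\end{pmatrix}.$$

This matrix has negative entries and determinant one. The product $M_{j+1}M_j$ then has positive entries and determinant one, so its trace exceeds two. It is hyperbolic, and it remains so for small $\kappa$.

The values $Z(t_j)$ grow at most linearly. By hyperbolicity, the recursion has exactly one solution of polynomial growth. For some $\lambda<1$ it satisfies

$$|\rho|+|f|\le C\sum_i\lambda^{|i-j|}\,|Z(t_i)|\qquad\text{on }(t_j,t_{j+1}).$$

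For each $j$ we may choose the two free constants so that $|Z(t_i)|\le(1+|i-j|)\|\chi\|_\infty$. This proves boundedness. The exponential weights give continuity under termwise convergence. Any bounded pair $(\rho,f)$ produces a $Z$ of polynomial growth, which gives uniqueness. ∎
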